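# Numerical Coalescence of All Trajectories of a Chaotic Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long it takes for all trajectories of a randomly driven map to merge at finite precision $\delta$. For a class of piecewise linear maps, we prove that the whole state space collapses in a mean time of the same order as a single pair, whether the dynamics is stable, critical or chaotic. The chaotic phase contains a second transition, below which the number of surviving trajectories decays with an anomalous exponent. At the threshold of chaos we prove the Roth–Wilkinson formula for a pair, and show that it holds unchanged for $\delta^{-o(1)}$ trajectories.

## 1. Introduction

A computer distinguishes only finitely many states, so trajectories driven by the same noise can become identical even when the dynamics is chaotic. Roth and Wilkinson [1] studied this *numerical coalescence* for a pair of trajectories. By treating the logarithm of the separation as a diffusion between two barriers, they estimated the mean coalescence time at precision $\delta$:

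$$\langle N\rangle\approx\frac{L^2}{D}f(X),\qquad f(X)=\frac{e^X-1-X}{X^2},\qquad X=\frac{\lambda L}{D},\qquad L=\ln\frac1\delta. \tag{1}$$

Here $\lambda$ is the Lyapunov exponent and $D$ is the diffusion coefficient of the logarithmic separation. Their derivation is heuristic, and applies near the threshold of chaos.

In this paper we follow any number of trajectories, up to the whole state space, and we allow parameters far from the threshold. Applying a pair estimate to each of the $1/\delta$ states would lose a factor of $L$ in the time. Methods for independent random walks are unavailable, because all trajectories share one noise. We use instead a functional of the gaps between trajectories, which decreases on average as the map stretches and folds them.

The results also describe the aggregation of particles of size $\delta$ carried by a random map. Earlier work is discussed in section 5.

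## 2. An example

We begin with the map of [1],

$$x_{n+1}=x_n+F(x_n-\phi_n)\pmod 1. \tag{2}$$

The phases $\phi_n$ are independent and uniform. The sawtooth $F$ is continuous with unit period, and has gradient $g$ on $[0,\frac12]$ and $-g$ on $[\frac12,1]$. We take $1<g<2$.

Write $h(u)=u+F(u)$. The stretching factors $s=|h'(x_n-\phi_n)|$ along a trajectory are independent, and equal $g\pm1$ with equal probability. Thus

$$\lambda=\langle\ln s\rangle=\tfrac12\ln(g^2-1),\qquad D=\tfrac12\operatorname{Var}(\ln s).$$

When $\lambda>0$, the strictly convex function $t\mapsto\langle s^{-t}\rangle$ returns to the value 1 at a unique $\gamma>0$:

$$\langle s^{-\gamma}\rangle=1. \tag{3}$$

Let $\delta=1/Q$, with $Q$ a large integer. We treat two models together.

- In the *rounding model*, the states are the multiples of $\delta$. Each iterate is rounded to the nearest state, with ties rounded upwards.
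- In the *aggregation model*, the states are all points of the circle, and (2) is evaluated exactly.

Trajectories labelled $1,2,\dots$ start at independent uniform states. At each time $n\ge0$ we inspect the survivors in order of label, and delete any that is closer than $\delta$ to a survivor with a smaller label. In the proofs, deleted trajectories continue to be iterated.

Let $K_n\le Q$ be the number of survivors. For $2\le k\le\infty$, let $N_k$ be the first time at which only trajectory 1 survives among the first $k$. In the rounding model, $K_n$ is the size of the image of the entire grid, and $N_\infty$ is the time at which the composed map becomes constant.

Positive constants $c,C$, including those implied by $\asymp$, do not depend on $\delta$, $n$ or $k$.

**Theorem 1.** *In both models the following hold as $\delta\to0$.*

*(a) Let $g\to\sqrt2$ in such a way that $\lambda L/D\to X\in\mathbb R$, and let $D_0=\lim D$. Then $\langle N_\infty\rangle\asymp L^2$. If $k\ge2$ and $\ln k=o(L)$, then*

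$$\langle N_k\rangle\sim\frac{L^2}{D}f(X),\qquad \frac{N_k-N_2}{L^2}\to0\ \text{ in probability}.$$

*Moreover, $N_k/L^2$ converges in law to the first-passage time $\tau$ from 0 to 1 of a Brownian motion reflected at 0, with drift $-XD_0$ and diffusion coefficient $D_0$.*

*(b) For fixed $\lambda<0$, we have $\langle N_k\rangle\asymp L$ for $2\le k\le\infty$.*

**Theorem 2.** *For fixed $\lambda>0$, the orders of magnitude are as follows. The upper bounds hold in both models, and the lower bounds hold in the aggregation model.*

| | $\langle N_k\rangle$, for $2\le k\le\infty$ | $\langle K_n\rangle$, for $n\ge2$ |
|---|---|---|
| $\gamma<1$ | $\delta^{-\gamma}$ | $1+\delta^{-1}n^{-1/\gamma}$ |
| $\gamma=1$ | $(\delta L)^{-1}$ | $1+(\delta\,n\ln n)^{-1}$ |
| $\gamma>1$ | $\delta^{-1}$ | $1+(\delta\,n)^{-1}$ |

Since $\langle s^{-1}\rangle=g/(g^2-1)$, the second transition, $\gamma=1$, occurs at the golden ratio $g=(1+\sqrt5)/2$.

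In section 4 we prove both theorems in full, *including the lower bounds with rounding*, for a class of maps that contains arbitrarily small perturbations of the sawtooth.

## 3. Coalescence at finite precision

### 3.1 A single iteration

We use notation that will also serve in section 4. The linear pieces of $h$ are arcs $P_i$ of length $p_i$, on which $|h'|=s_i$. Fix $B\ge2$ such that

$$\text{there are at most }B\text{ pieces},\qquad 1/B\le s_i\le B,\qquad |F'|\ge1/B. \tag{4}$$

We also use the *folding property*:

$$G_d(u)=h(u+d)-h(u)\ \text{ takes an integer value, for each } 0<d\le\tfrac12. \tag{5}$$

For the sawtooth this holds because $G_d$ takes both values $(1\pm g)d$.

Suppose that two distinct states are joined by an arc of length $d$. Let $e$ be the distance between their images on the real line, and $d'$ the distance on the circle. Then $d'\le e\le(B+1)d$.

**Lemma 1.**

*(a) There are disjoint events $E_i$, on which the arc shifted by $-\phi$ lies in $P_i$, such that $\Pr(E_i)\ge p_i-Cd$ and $\langle e\mid E_i\rangle=s_id$.*

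*(b) $\Pr(d'\le r)\ge cr$ for $2\delta\le r\le\frac12$.*

*(c) An arc of length $r\ge\delta$ contains the images of at most $C_0$ points of any $r$-separated set, where $C_0$ depends only on $B$.*

*Proof.* (a) Let $x$ be an end of the arc. Require $u=x-\phi$ to lie in $P_i$, at distance at least $d$ from its ends. This suffices without rounding.

With rounding, shorten this interval by at most $B\delta\le Bd$, so that its length is a multiple of $\delta/|F'|$. Then $x+F(u)$ is uniform modulo $\delta$. The unrounded image has fixed length $s_id$ and a uniform offset from the grid, so its rounded length has mean $s_id$.

(b) The function $G_d$ is $2B$-Lipschitz. By (5), it is within $r/2$ of an integer on an interval of length $r/(2B)$. Rounding adds at most $\delta\le r/2$.

(c) The unrounded images lie in an arc of length $2r$. Its pre-image consists of boundedly many intervals, each of length at most $2Br$. ∎

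Lower bounds on coalescence times require control of sudden approaches. Call a step *regular* for a pair if the shorter arc between them has length at most $d_*=1/(4B)$ and, after shifting by $-\phi$, lies in one piece. In a regular step, $d'\ge sd-\delta$.

Let $d_n$ be the distance between trajectories 1 and 2. Consider two conditions.

**(T)** For all $n$ and all $r\ge\delta$, the probability that the step ending at time $n$ is irregular and $d_n\le r$ is at most $Cr$.

**(T′)** For each $0<\epsilon<\frac13$, with probability tending to one, there is no $n\le L^3$ such that $d_0,\dots,d_{n-1}\ge\delta^{1-\epsilon}$, the step ending at time $n$ is irregular, and $d_n\le\delta^\epsilon$.

A union bound shows that (T) implies (T′).

**Lemma 2.** *The sawtooth satisfies (T) in the aggregation model and (T′) in the rounding model.*

*Proof.* Let $\Delta_n\in(-\frac12,\frac12]$ be the signed separation, and put $a=g+1\in(2,3)$ and $b=g-1<1$. Call a step *split* if the two points lie in different pieces. This has probability $2|\Delta_n|$. Otherwise $\Delta_n$ is multiplied by $a$ or by $-b$, modulo 1 and before rounding. Each of these cases has probability $\frac12-|\Delta_n|$.

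On split steps $|G_d'|=2g$. They therefore contribute a density of at most 2 to the unrounded value of $\Delta_{n+1}$, and they obey the bound in (T) in both models.

*Aggregation model.* We show by induction that the density of $\Delta_n$ is at most $4/|z|$. This is true for $n=0$. If it is true at time $n$, the density at time $n+1$ is at most

$$2+4\sum_{s\in\{a,b\}}\ \sum_{j\in\mathbb Z}\Big(\frac1{2|z+j|}-\frac1s\Big)_+ .$$

The terms with $j=0$ total at most $1/|z|-1-1/a$. Only two other terms can be non-zero, namely $s=a$ with $j=\pm1$, and they total at most $(1-1/a)+(\frac12-1/a)$. Since $a<3$, the double sum is at most $1/|z|-\frac12$. This completes the induction.

An irregular unsplit step starts from $|\Delta|>d_*$, where the density is bounded. It ends within $r$ of zero only for starting values in a set of measure $Cr$. Hence (T) holds.

*Rounding model.* Only violations of (T′) by an unsplit step remain to be considered. Decompose according to the time $m$ just after the last preceding split step, with $m=0$ if there is none. For each $m$, the probability of arriving in this way at any specified grid value of $\Delta_m$ is at most $C\delta$.

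By the Markov property, a violation therefore has probability at most $CL^3p$. Here $p$ is the probability, from a uniform start, of a run of $n\le L^3$ unsplit steps with

$$|\Delta_i|\ge\delta^{1-\epsilon}\ \ (i<n),\qquad |\Delta_{n-1}|>d_*,\qquad |\Delta_n|\le\delta^\epsilon .$$

During such a run,

$$\Delta_{i+1}=\alpha_i\Delta_i+j_i+\eta_i,\qquad j_i\in\{0,\pm1\},\quad|\eta_i|\le\delta,$$

where $\alpha_i\in\{a,-b\}$ is the slope met by trajectory 1. A non-zero $j_i$ requires $|\Delta_i|\ge1/7$, and then a split has probability at least $2/7$. So runs with more than $(\ln L)^2$ non-zero $j_i$ have probability at most $(5/7)^{(\ln L)^2}=o(L^{-3})$.

Now condition on the phases and on trajectory 1. This fixes $\Lambda_i=\alpha_0\cdots\alpha_{i-1}$ and leaves $\Delta_0$ uniform. Since $|\Delta_{i+1}|\le(1+B\delta^\epsilon)|\alpha_i\Delta_i|$, we have $|\Lambda_i|\ge|\Delta_i|$. Consequently $|\Lambda_{i+1}|\ge\delta^{1-\epsilon}/B$ for $i<n$, and $|\Lambda_n|\ge d_*/B$. It follows that

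$$\Delta_0+\sum_{i<n}\frac{j_i}{\Lambda_{i+1}}=\frac{\Delta_n}{\Lambda_n}-\sum_{i<n}\frac{\eta_i}{\Lambda_{i+1}}=O(L^3\delta^\epsilon).$$

There are at most $L^3(3L^3)^{(\ln L)^2}=e^{o(L)}$ remaining choices of $n$ and $(j_i)$. Thus $p\le e^{o(L)}\delta^\epsilon+o(L^{-3})$, which proves (T′). ∎

### 3.2 Theory: one first-passage problem for many trajectories

Let $S_n$ be the sum of $\ln s$ over the first $n$ steps of trajectory 1. Define

$$\sigma_y=\min\{n:\ \max_{m\le n}S_m-S_n\ge y\}.$$

We show that a large fall of this single random walk captures every other trajectory.

**Lemma 3.** *In the setting of Theorem 1(a), there is a constant $\theta>0$ with the following property. For any other trajectory, at distance $d_n$ from trajectory 1, and for any $m$ and any history up to time $m$,*

$$\Pr\big(\exists\, n\ge m:\ S_m-S_n\ge y,\ d_n\ge\delta\big)\le2e^{-\theta(y-L)}. \tag{6}$$

*Proof.* Let $w(d)=d-d^{3/2}$ and $W(d)=w(\min(d,d_{\rm c}))$, with $d_{\rm c}$ a small constant. The function $W$ is concave and non-decreasing. We claim that

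$$\big\langle (W(d')/s)^\theta\big\rangle\le W(d)^\theta. \tag{7}$$

Since $\lambda\to0$ and $D\to D_0>0$, we have $\langle s^{1/2}\rangle\ge1+c$. For $d\le d_{\rm c}$, Lemma 1(a) and Jensen's inequality give

$$\langle W(d')/s\rangle\le\sum_ip_i\frac{w(s_id)}{s_i}+Cd^2=d-\langle s^{1/2}\rangle d^{3/2}+Cd^2\le W(d),$$

provided $d_{\rm c}$ is small enough. Hence (7) holds for every $\theta\le1$.

For $d>d_{\rm c}$ we always have $W(d')\le W(d)$. By Lemma 1(b), $W(d')\le W(d)/2$ with probability at least $c$. The ratio of the two sides of (7) is then at most

$$\langle s^{-\theta}\rangle-c\theta\le1+\theta|\lambda|+C\theta^2-c\theta .$$

This is below 1 for a small fixed $\theta$, once $|\lambda|$ is small.

By (7), $e^{\theta(S_m-S_n)}W(d_n)^\theta$ is a non-negative supermartingale for $n\ge m$. It starts below 1, and $W(\delta)\ge\delta/2$. The maximal inequality gives (6). ∎

*Proof of Theorem 1(a).* Start from any configuration of survivors, and take $y=(1+2/\theta)L$ in (6). There are at most $Q$ survivors. Except with probability $2\delta$, all but trajectory 1 are deleted by the time $S$ has fallen by $y$.

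By the central limit theorem, this fall occurs within $\lceil L^2\rceil$ steps with probability bounded away from zero. Repeating the argument gives

$$\Pr(N_\infty>j\lceil L^2\rceil)\le(1-c)^j. \tag{8}$$

In particular $\langle N_\infty\rangle\le CL^2$.

Next take $y=(1+\epsilon)L$, and sum (6) over $k$ trajectories and all $m\le L^3$. The total is $O(kL^3\delta^{\theta\epsilon})=o(1)$. So, with probability tending to one, $N_k\le\sigma_{(1+\epsilon)L}$ whenever the latter is at most $L^3$.

For the reverse bound, let $n\le N_2$ be the first time at which $d_n<\delta^{1-\epsilon}$, and suppose $n\le L^3$. Let $m\le n$ be the time just after the last irregular step, or 0 if there is none. By (T′) and the uniform start, $d_m>\delta^\epsilon$ outside an event of vanishing probability.

Each step between $m$ and $n$ satisfies $d'\ge(1-B\delta^\epsilon)sd$. Hence $\delta^{1-\epsilon}>\frac12\delta^\epsilon e^{S_n-S_m}$. With probability tending to one, therefore,

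$$N_2\ge\min(\sigma_{(1-3\epsilon)L},\,L^3). \tag{9}$$

By Donsker's theorem, $S_{\lfloor tL^2\rfloor}/L$ converges to a Brownian motion with drift $XD_0$ and variance $2D_0t$. Its distance below its running maximum is the reflected motion in the theorem. The passage times of this motion to the levels $1-3\epsilon$ and $1+\epsilon$ tend almost surely to $\tau$ as $\epsilon\to0$. Since $N_2\le N_k$, the two bounds prove both convergence statements.

By (8), the means converge too. Finally $\langle\tau\rangle=v(0)$, where

$$D_0(v''-Xv')=-1,\qquad v'(0)=v(1)=0.$$

The solution has $v(0)=f(X)/D_0$. ∎

*Proof of Theorem 1(b).* Choose $\theta\le1$ with $\langle s^\theta\rangle<1$, and put $V(d)=\min(d,d_{\rm c})^\theta$ with $d_{\rm c}$ small. Then $\langle V(d')\rangle\le(1-c)V(d)$, by Lemma 1(a) when $d\le d_{\rm c}$ and by Lemma 1(b) otherwise.

Summing over the initial survivors gives $\Pr(N_\infty>n)\le Q^{1+\theta}(1-c)^n$, so $\langle N_\infty\rangle\le CL$. The lower bound follows from (9), whose proof used only (T′), because $\sigma_y\ge y/\ln B$. ∎

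### 3.3 Calculation of the collapse time in the chaotic phase

For $0<\xi\le1$, define

$$\rho(\xi)=\begin{cases}\xi^\gamma,&\gamma<1,\\ \xi(1+\ln(1/\xi)),&\gamma=1,\\ \xi,&\gamma>1.\end{cases}$$

This will be the order of the deletion rate per trajectory when $K=\xi/\delta$ trajectories survive. The heuristic reason is that a fold places a neighbour within distance $\ell\delta$ at rate $K\ell\delta$, and this gap later contracts to $\delta$ with probability about $\ell^{-\gamma}$. Summing over dyadic $\ell\le1/\xi$ gives $\rho(\xi)$.

The upper bounds of Theorem 2 follow from the next statement, which uses neither (T) nor (T′).

**Proposition 4.** *From any configuration of survivors, the mean time until at most $K$ remain is at most $C/\rho(\delta K)$, for $1\le K\le Q$.*

*Proof.* We measure gaps in units of $\delta$.

**Step 1: one gap.** For $R\ge8$, define

$$\psi(\ell)=\big(\ell^{-\gamma/2}-R^{-\gamma/2}\big)_+^2\qquad(\ell\ge1/B),$$

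and continue $\psi$ along its tangent to $\ell=0$. It is convex, non-increasing and continuously differentiable. Uniformly in $R$,

$$\psi(0)\le C,\qquad \psi''(t)\ge ct^{-\gamma-2}\ \ (1\le t<R),\qquad|\psi'(t)|\ge ct^{-\gamma-1}\ \ (1\le t\le R/2). \tag{10}$$

Put $Y=s^{-\gamma/2}$. By (3), $\langle Y^2\rangle=1$, and $\mu=\langle Y\rangle<1$. For $1\le\ell\le R$, put $x=(R/\ell)^{\gamma/2}\ge1$. The Cauchy–Schwarz inequality gives

$$\langle(xY-1)_+^2\rangle^{1/2}\ge\langle Y(xY-1)\rangle=x-\mu .$$

Also $(x-\mu)^2-(x-1)^2\ge(1-\mu)^2x$. Therefore

$$\langle\psi(s\ell)\rangle-\psi(\ell)\ge(1-\mu)^2(\ell R)^{-\gamma/2}.$$

Apply Jensen's inequality on each event $E_i$ of Lemma 1(a), and use $\psi(s_i\ell)\le C\ell^{-\gamma}$. For an arc of length $\ell\delta$ we obtain

$$\langle\psi(e/\delta)\rangle-\psi(\ell)\ge c(\ell R)^{-\gamma/2}-C\delta\ell^{1-\gamma}\qquad(1\le\ell\le R). \tag{11}$$

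For $\ell>R$ the left-hand side is non-negative, because $\psi(\ell)=0$.

**Step 2: one pair.** Choose

- $R=\epsilon Q$ if $\gamma<1$, with $\epsilon$ a small constant;
- $R=Q^{1/2}$ if $\gamma=1$;
- $R=8$ if $\gamma>1$.

In each case the right-hand side of (11) is at least $cR^{-\gamma}\ge c\rho(\delta)$ for small $\delta$. If the pair is at distance $\ell\delta$ with $\ell>R$, then Lemma 1(b) and (10) give

$$\langle\psi(d'/\delta)\rangle=\int_0^R\Pr(d'\le t\delta)\,|\psi'(t)|\,dt\ge c\delta\int_2^{R/2}t^{-\gamma}dt\ge c\rho(\delta).$$

So the bounded quantity $\psi(d_n/\delta)$ has drift at least $c\rho(\delta)$ while $d_n\ge\delta$. By optional stopping, any pair comes closer than $\delta$ in mean time at most $C/\rho(\delta)$. Whenever at least two trajectories survive, the next deletion thus occurs within this mean time.

**Step 3: the gap functional.** Let $K_0$ be a large constant. Fix $K_*\in[K_0,Q]$, and now put $R=32Q/K_*$. For a finite set $A$ on the circle, with gaps $\ell_j$, define

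$$\Phi(A)=\sum_j[\psi(0)-\psi(\ell_j)]=\int_0^RV_t(A)\,\psi''(t)\,dt,\qquad V_t(A)=\sum_j\min(\ell_j,t).$$

The quantity $\delta V_t(A)$ is the measure of the set of $z$ for which the window $I_z=(z-t\delta,z]$ meets $A$. In particular, deleting points cannot increase $\Phi$.

Let $A$ be the set of survivors, with $K_*/2<|A|\le K_*$, and write $M=|A|$. Lift its points to $x_1<\dots<x_M<x_{M+1}=x_1+1$. Let $y_j$ be their images on the real line, so that $y_{M+1}=y_1+1$. Put $e_j=|y_{j+1}-y_j|$.

Let $m(z)$ count the $j\le M$ for which $y_j$ lies in an integer translate of $I_z$ and $y_{j+1}$ lies outside that translate. Since $t\delta\le R\delta\le\frac12$,

$$\int_0^1m(z)\,dz=\sum_j\min(e_j,t\delta).$$

If $I_z$ contains an image, then $m(z)\ge1$, because the periodically continued sequence $y_j$ tends to infinity. Let $O_t$ be the measure of $\{z:m(z)\ge2\}$. The image of $A$ then has

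$$V_t\le\sum_j\min(e_j/\delta,t)-QO_t .$$

Integrating against $\psi''$, we find that the new set of survivors $A'$ satisfies

$$\Phi(A')\le\sum_j[\psi(0)-\psi(e_j/\delta)]-Q\int_0^RO_t\,\psi''(t)\,dt. \tag{12}$$

**Step 4: overlap caused by folding.** Let $J\ge1$ be a median gap of $A$. Then $J\le2Q/M$, so $8J\le R$. Take every eighth left end point of the gaps that are at least $J$. This gives an $8J\delta$-separated set $A^*$ with at least $M/16-1$ points.

Call a pair in $A^*$ *distant* if both open arcs between its members contain at least $C_0$ points of $A^*$. For large $K_0$ there are at least $cM^2$ distant pairs.

Let $4\le t\le8J$, and suppose that both images of a distant pair lie in $I_z$. By Lemma 1(c), each of the two arcs contains a point whose image is outside $I_z$. The sequence $y_j$ therefore leaves the window twice, and $m(z)\ge2$.

By Lemma 1(b), a given pair lands within distance $t\delta/2$ with probability at least $ct\delta$. It then shares a window for a set of $z$ of measure at least $t\delta/2$. No window holds more than $C_0^2$ pairs from $A^*$. Hence

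$$\langle O_t\rangle\ge cM^2(t\delta)^2\qquad(4\le t\le8J). \tag{13}$$

**Step 5: the drift.** At least half of the gaps are at most $J$. Combining (10)–(13) gives

$$\Phi(A)-\langle\Phi(A')\rangle\ge cM\Big[(JR)^{-\gamma/2}+\frac1R\int_4^{8J}t^{-\gamma}dt\Big]-C\delta\sum_j\ell_j^{1-\gamma}. \tag{14}$$

Put $\xi=\delta K_*=32/R$. The bracket is at least $c\rho(\xi)$, for the following reasons.

- If $\gamma<1$, its first term is at least $R^{-\gamma}$.
- If $\gamma>1$, its second term is at least $c/R$.
- If $\gamma=1$ and $J\ge\sqrt R$, its second term is at least $(\ln R)/(2R)$.
- If $\gamma=1$ and $J<\sqrt R$, its first term is at least $R^{-3/4}\ge c(\ln R)/R$.

The last term of (14) is at most $C\rho(\xi)$. For $\gamma\ge1$ this follows from $\ell_j\ge1$. For $\gamma<1$ it follows from concavity and $\sum_j\ell_j=Q$.

For large $K_0$, the right-hand side of (14) is thus at least $cK_*\rho(\xi)$. Since $0\le\Phi\le CK_*$, optional stopping shows that the number of survivors falls from at most $K_*$ to at most $K_*/2$ in mean time at most $C/\rho(\delta K_*)$.

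With $\zeta=\min(\gamma,\frac12)$ we have

$$\rho(\xi')\ge c(\xi'/\xi)^\zeta\rho(\xi)\qquad(0<\xi\le\xi'\le1). \tag{15}$$

The sum of the halving times over $K_*=Q,Q/2,\dots$ is therefore dominated by its last term. Step 2 handles the final $K_0$ deletions. ∎

Taking $K=1$ gives $\langle N_\infty\rangle\le C/\rho(\delta)$, as claimed in Theorem 2.

Proposition 4 is uniform in the initial configuration. Markov's inequality and repetition therefore give

$$\Pr(K_n>K)\le2e^{-cn\rho(\delta K)}.$$

Let $\nu_n$ be $n^{-1/\gamma}$, $(n\ln n)^{-1}$ or $n^{-1}$ in the three cases, so that $\rho(\nu_n)\asymp1/n$. Summing over $K$ and using (15), we obtain

$$\langle K_n\rangle\le1+C\sum_{K\ge1}e^{-c(\delta K/\nu_n)^\zeta}\le1+C\nu_n/\delta .$$

### 3.4 Matching lower bounds

We now assume (T). Let $H(\ell)=\ell^{-\gamma}-\ell^{-\gamma-1/2}$. As $\ell\to\infty$,

$$\langle H(s\ell-1)\rangle=\ell^{-\gamma}-\langle s^{-\gamma-1/2}\rangle\,\ell^{-\gamma-1/2}+O(\ell^{-\gamma-1}).$$

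Since $\langle s^{-\gamma-1/2}\rangle>1$, this is at most $H(\ell)$ for all $\ell$ beyond some $\ell_0\ge1$. Enlarge $\ell_0$ so that $H$ is positive and decreasing on $[\ell_0/B-1,\infty)$.

Put $\chi(\ell)=1$ for $\ell\le\ell_0$, and $\chi(\ell)=H(\ell)/H(\ell_0)$ otherwise. Then $\chi$ is non-increasing, and

$$\langle\chi(s\ell-1)\rangle\le\chi(\ell),\qquad|\chi'(t)|\le Ct^{-\gamma-1}. \tag{16}$$

Follow the first $K$ trajectories, where $2\le K\le Q$, and single out one of them. Let $\kappa_n\delta$ be its distance to the nearest of the others. Let $\iota_n\delta$ be its least distance, at time $n+1$, from those partners for which the step from time $n$ was irregular, with $\iota_n=\infty$ if there are none.

Every regular partner ends at distance at least $(s\kappa_n-1)\delta$, where $s$ is the stretching factor of the chosen trajectory. Hence

$$\chi(\kappa_{n+1})\le\chi(s\kappa_n-1)+\chi(\iota_n).$$

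By (T) and a union bound, $\Pr(\iota_n\le t)\le C\min(1,\delta Kt)$ for $t\ge1$. Thus

$$\langle\chi(\iota_n)\rangle\le C\int_1^\infty\min(1,\delta Kt)\,t^{-\gamma-1}dt\le C\rho(\delta K).$$

The uniform start gives the same bound for $\langle\chi(\kappa_0)\rangle$. Stop the process when $\kappa_n$ first falls below 1, and apply (16). This yields

$$\Pr\Big(\min_{m\le n}\kappa_m<1\Big)\le C(n+1)\rho(\delta K). \tag{17}$$

With $K=2$, this gives $\langle N_k\rangle\ge\langle N_2\rangle\ge c/\rho(\delta)$.

For the number of survivors, take $K=\lfloor\epsilon\nu_n/\delta\rfloor$, with $\epsilon$ a small constant. If $K\ge2$, then by (15) the right-hand side of (17) is at most $\frac12$. Each of the first $K$ trajectories then survives with probability at least $\frac12$, so $\langle K_n\rangle\ge K/2$. If $K<2$, the bound $K_n\ge1$ suffices.

Together with Lemma 2, this completes the proof of Theorem 2. ∎

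## 4. Generalisation to other systems

The explicit form of the sawtooth was used only in checking (5) and in Lemma 2.

**Theorem 3.** *Let $F$ be any continuous piecewise linear function of unit period satisfying (4) and (5), with some $s_i<1$. Then the upper bounds on $\langle N_\infty\rangle$ and $\langle K_n\rangle$ in Theorems 1 and 2 hold in both models.*

*Suppose also that the slopes of $h$ differ pairwise by at least $1/B$, and that $p_is_i\le1-1/B$ for every piece. Then Theorems 1 and 2 hold in full in both models.*

*For Theorem 1(a), $F$ may depend on $\delta$, provided $B$ is fixed, $D\to D_0>0$ and $\lambda L/D\to X$.*

*Proof.* The upper bounds used only (4), (5) and, in the chaotic phase, the existence of $\gamma$. The last follows from the assumption that some $s_i<1$. It remains to verify (T).

The values of $u$ for which $u$ and $u+d$ lie in different pieces form at most $2B$ intervals. On each of them $G_d$ is linear, with $1/B\le|G_d'|\le2B$. So $G_d$ is within $r+\delta$ of an integer on a subset of measure at most $Cr$.

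If the step is irregular and the two points share a piece, they are joined inside it by an arc longer than $d_*$. The image of this arc has length between $d_*/B$ and $1-1/B$. Thus $d'\ge d_*/B-\delta$, and the bound in (T) holds in this case too. ∎

For example, divide the rising piece of the sawtooth into two equal parts, and give $F$ gradients $g\pm\epsilon$ on them. The hypotheses hold for every sufficiently small fixed $\epsilon>0$.

## 5. Conclusions

We have shown that merging every trajectory takes only a constant factor longer than merging two. Near the threshold of chaos, formula (1) is asymptotically exact for the rounded map of [1], and a single random walk fixes the coalescence time of a large ensemble.

Away from the threshold, the exponent $\lambda/D$ implied by (1) must be replaced by $\min(\gamma,1)$. For $\gamma<1$, a mean-field rate equation with pair rate $\delta^\gamma$ would predict $\delta^{-\gamma}/n$ survivors. The correct order, $\delta^{-1}n^{-1/\gamma}$, agrees with this only at the final collapse.

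The power law for a single pair was anticipated. Longa, Curado and Oliveira [2] found coalescence times growing exponentially with the number of digits. Collision and annihilation rates in compressible flows have been related to clustering [3, 4], and the power-law distribution of separations is discussed in [5].

Equation (3) defines Kesten's exponent [6], and the use of powers of the separation as test functions goes back to Baxendale and Stroock [7]. The closest rigorous work on pairs that we know is that of Goverse, Homburg and Lamb [8]. For monotone random circle maps without rounding, they show that the stationary probability of a separation below $r$ is of order $r^\gamma$ when $\gamma<\frac12$. Avelin [9] analyses absorption at a fixed point in rounded Gaussian networks.

For the whole state space, Dalal and Schmutz [10] proved that a composition of uniform random functions on $Q$ points becomes constant in mean time asymptotic to $2Q$. Our case $\gamma>1$ has the same order. The shrinking image of a grid under deterministic maps is studied rigorously in [11] and numerically in [12]. Successive halving of the population is a standard device for coalescing random walks [13]. To our knowledge, the laws for $N_\infty$ and $K_n$, the extension of (1) to ensembles, and the gap argument of section 3.3 are new.

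Three limitations remain.

- For the *unperturbed* sawtooth with rounding, we have not proved the lower bounds of Theorem 2, because only (T′) has been established there.
- The prefactors are undetermined, except for $\langle N_k\rangle$ in Theorem 1(a).
- Our proofs cover one-dimensional piecewise linear maps with a uniform precision, and not floating-point grids, critical points or higher dimensions.
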